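# Convolution of Lipschitz valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernig and Fu constructed a convolution of smooth translation-invariant valuations on convex bodies in $\mathbb R^n$. We extend it, together with the Alesker product, to all translation-invariant valuations that are locally Lipschitz in the Hausdorff metric. These valuations form a Banach algebra, and they are exactly the differences of monotone valuations. For $n\ge4$ this algebra is strictly larger than Dang and Xiao's algebra of integrals of mixed volumes. For $n\ge3$ the convolution estimate fails for every weaker modulus of continuity.

## 1. Introduction

Let $n\ge2$. Let $\mathcal K^n$ be the set of convex bodies in $\mathbb R^n$, with Hausdorff metric $d$. Let $\mathcal K^n_+$ be the subset of smooth bodies of positive curvature, and let $B$ be the unit ball. Write $\mathrm{Val}=\bigoplus_k\mathrm{Val}_k$ for the Banach space of continuous translation-invariant valuations, with norm $\|\phi\|=\sup_{K\subset B}|\phi(K)|$. Its $GL(n)$-smooth vectors form the space $\mathrm{Val}^\infty$. Put $\mu_A(K)=\operatorname{vol}(K+A)$. We work with real scalars and complexify when the Fourier transform is involved.

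### Previous results

Bernig and Fu [BFu] proved that $\mathrm{Val}^\infty$ carries a unique continuous product $*$ with $\mu_A*\mu_{A'}=\mu_{A+A'}$ for $A,A'\in\mathcal K^n_+$. For even valuations they showed that Alesker's Fourier transform $\mathbb F$ carries the Alesker product [A1] to $*$. Alesker [A2] removed the parity assumption.

Smoothness has since been relaxed in two ways.

* Bernig and Faifman [BFa] defined a *partial* convolution of generalized valuations, under a transversality condition on wave front sets. See [AB, BL] for versions on manifolds and for constructible functions.
* Dang and Xiao [DX] extended $*$ to a Banach algebra of integrals of mixed volumes, and to a module over that algebra.

To my knowledge, the algebra of [DX] is the largest one on which the convolution has so far been defined for all pairs. It is contained in $\mathcal M=\bigoplus_k\mathcal M_k$, where $\mathcal M_k$ consists of the differences of valuations
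$$K\mapsto\int V(K[k],L_1,\dots,L_{n-k})\,dm(L_1,\dots,L_{n-k}).$$
Here $m$ is any positive Borel measure for which the integral is finite at $K=B$.

### New results

Let $\mathrm{Lip}=\mathrm{Lip}(\mathbb R^n)$ be the Banach space of those $\phi\in\mathrm{Val}$ for which
$$\|\phi\|_{\rm Lip}=\|\phi\|+\sup_{K\ne L,\ K,L\subset B}\frac{|\phi(K)-\phi(L)|}{d(K,L)}<\infty .$$
Say that $\phi_j\to\phi$ *boundedly* if $\|\phi_j-\phi\|\to0$ and $\sup_j\|\phi_j\|_{\rm Lip}<\infty$.

**Theorem A.** *The convolution and the Alesker product extend uniquely to bilinear maps $\mathrm{Lip}\times\mathrm{Lip}\to\mathrm{Lip}$ that preserve bounded convergence. They are commutative and associative, with units $\operatorname{vol}$ and $\chi$ respectively, and*
$$\|\phi*\psi\|_{\rm Lip}+\|\phi\cdot\psi\|_{\rm Lip}\le C_n\|\phi\|_{\rm Lip}\|\psi\|_{\rm Lip}.$$
*The convolution has degree $-n$, and $\mu_A*\phi=\phi(\,\cdot+A)$ for all $A\in\mathcal K^n$ and $\phi\in\mathrm{Lip}$. If $\phi,\psi,\mathbb F\phi,\mathbb F\psi\in\mathrm{Lip}$, then $\mathbb F(\phi\cdot\psi)=\mathbb F\phi*\mathbb F\psi$.*

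The proof rests on a Jordan decomposition. Call $\phi$ *monotone* if $K\subset L$ implies $\phi(K)\le\phi(L)$.

**Theorem B.** *For $\phi\in\mathrm{Val}$ the following are equivalent.*

1. *$\phi\in\mathrm{Lip}$.*
2. *$\phi$ is a difference of two monotone elements of $\mathrm{Val}$.*
3. *There is a finite positive measure $m$ on a bounded family of bodies such that $\int\mu_A\,dm(A)\pm\phi$ are both monotone.*

*If $\phi\in\mathrm{Val}_k$, the valuations in (2) can be taken in $\mathrm{Val}_k$.*

In particular, any two monotone valuations can be convolved, and $\mathcal M\subset\mathrm{Lip}$. The next theorem shows that this inclusion is strict.

**Theorem C.** *For every $n\ge4$ there is a monotone valuation in $\mathrm{Val}_{n-2}(\mathbb R^n)$ that does not belong to $\mathcal M$.*

The bound $n\ge4$ is optimal. Indeed, monotone valuations of degree $1$ or $n-1$ are mixed volumes (Firey and McMullen, see [M2]), so Theorem B gives $\mathrm{Lip}=\mathcal M$ for $n\le3$.

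Finally, the Lipschitz modulus is sharp. For a concave increasing $\omega$ with $\omega(0)=0$, define $\|\cdot\|_\omega$ like $\|\cdot\|_{\rm Lip}$, with $\omega(d(K,L))$ in the denominator.

**Theorem D.** *Let $n\ge3$, and suppose $\omega(t)/t\to\infty$ as $t\to0$. Then no inequality $\|\phi*\psi\|_\omega\le C\|\phi\|_\omega\|\psi\|_\omega$ holds on $\mathrm{Val}^\infty$. In particular, Theorem A fails for every Hölder exponent below $1$.*

Theorem A does not cover those pairs in [BFa, DX] in which a factor is not Lipschitz.

**Sources of ideas.** Choosing a metric by solving a Monge–Ampère equation is the method behind the reverse Khovanskii–Teissier inequality of Xiao, Popovici and Lehmann–Xiao; see [LX]. The separation argument in §3 is modelled on Maurey–Nikishin factorization. Deriving the convolution from the exterior product is due to Alesker [A2]. Section 6 uses laminates from the calculus of variations, and an iteration in the spirit of Burago–Kleiner [BK] and Takáč [T].

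## 2. Preliminaries

Standard facts on mixed volumes and area measures can be found in [S]. The letters $C,c$ denote positive constants that depend only on the dimensions and on any specified radius. Let $\mathbb S=S^{n-1}$. For $f\in C^2(\mathbb S)$ put $D^2f=\nabla^2f+fI$. For $K\in\mathcal K^n_+$ put $g_K=D^2h_K$, where $h_K$ is the support function.

We use the following results.

* **(P1)** (McMullen [M1].) For $\phi\in\mathrm{Val}$, the function $\phi(\sum t_iK_i)$ is a polynomial of degree at most $n$ in the $t_i\ge0$. Monotone translation-invariant valuations are continuous.
* **(P2)** (Knoerr [K], and independently van Handel.) Every smooth valuation is a finite linear combination of mixed volumes with bodies in $\mathcal K^n_+$. By polarization, $\mathrm{Val}^\infty=\operatorname{span}\{\mu_A:A\in\mathcal K^n_+\}$.
* **(P3)** (Alesker [A1, A2].) There is a continuous, bilinear, $GL(n)\times GL(n')$-equivariant map $\boxtimes:\mathrm{Val}^\infty(\mathbb R^n)\times\mathrm{Val}^\infty(\mathbb R^{n'})\to\mathrm{Val}(\mathbb R^{n+n'})$ with $\mu_A\boxtimes\mu_{A'}=\mu_{A\times A'}$. The Alesker product is its restriction to the diagonal.
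* **(P4)** (Smooth Minkowski problem [CY].) Every positive even $f\in C^\infty(\mathbb S)$ equals $\det g_K$ for an origin-symmetric $K\in\mathcal K^n_+$.

By (P1), the projections onto the homogeneous components are bounded in both norms. Hence replacing $B$ by $RB$ in the definitions gives equivalent norms.

Let $\phi$ be monotone and $K,L\subset B$. Then $\phi(K)-\phi(L)\le\phi(L+tB)-\phi(L)$ for $t=d(K,L)\le 2$. The right side is a polynomial in $t$ without constant term, with coefficients at most $C\|\phi\|$. Therefore
$$\|\phi\|_{\rm Lip}\le C\|\phi\|=C\max\{|\phi(\{0\})|,|\phi(B)|\}\qquad(\phi\text{ monotone}).\tag{2.1}$$
With (P2), this shows $\mathrm{Val}^\infty\subset\mathrm{Lip}$.

For $0<\varepsilon\le\frac12$ choose a smooth probability density $\rho_\varepsilon$ on $GL(n)$ supported in $\{\|\gamma-I\|\le\varepsilon\}$. Put $\phi^\varepsilon(K)=\int\phi(\gamma K)\rho_\varepsilon(\gamma)\,d\gamma$. The map $\phi\mapsto\phi^\varepsilon$ is continuous from $\mathrm{Val}$ to $\mathrm{Val}^\infty$, and
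$$\|\phi^\varepsilon\|_{\rm Lip}\le C\|\phi\|_{\rm Lip},\qquad\|\phi^\varepsilon-\phi\|\le C\varepsilon\|\phi\|_{\rm Lip}.\tag{2.2}$$

## 3. Domination by mixed volumes

### 3.1. The symbol of a smooth valuation

Let $T$ be a Euclidean space of dimension $n-1$, and let $D$ denote the mixed discriminant on $\operatorname{Sym}T$. Let $\Gamma(T)$ be the convex cone generated by the polynomials
$$X\mapsto D(X[n-1-p],Y_1,\dots,Y_p),\qquad0\le p\le n-1,\quad Y_i\ge0.\tag{3.1}$$
Let $E(T)$ be its linear span, and put $e_Y(X)=\det(X+Y)$.

The polynomial (3.1) is a positive multiple of the coefficient of $s_1\cdots s_p$ in $e_{s_1Y_1+\dots+s_pY_p}$. So the $e_Y$ with $Y\ge0$ span $E(T)$. By multilinearity, $e_g$ and $e_{g'}-e_g$ lie in $\Gamma(T)$ whenever $g'\ge g\ge0$.

For $g>0$ define
$$\|P\|_g=\inf\{t>0:\ te_g\pm P\in\Gamma(T)\},\qquad P\in E(T).$$
This is finite by multilinearity, since each $Y_i$ is at most a multiple of $g$. It is a norm, since $|P(X)|\le\|P\|_g\,e_g(X)$ for $X\ge0$. It decreases as $g$ increases. Congruences preserve $\Gamma(T)$, so
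$$\|P\|_g\det g=\|P(g^{1/2}\,\cdot\,g^{1/2})\|_I.\tag{3.2}$$
In particular, $\|P\|_g$ is continuous in $(P,g)$.

Let $\phi=\sum a_i\mu_{A_i}$ with $A_i\in\mathcal K^n_+$. Its *symbol* is
$$P_\phi(u)=\sum a_i\,e_{g_{A_i}(u)}\in E(u^\perp),\qquad u\in\mathbb S.$$
If $K\in\mathcal K^n_+$, $f\in C^\infty(\mathbb S)$ and $h_{K_t}=h_K+tf$, the first variation of volume gives
$$\frac d{dt}\Big|_{t=0}\phi(K_t)=\int_{\mathbb S}f\,P_\phi(g_K)\,du.\tag{3.3}$$
Since $g_K(u)$ can be any positive definite form, $P_\phi$ depends only on $\phi$. Taking the supremum over $|f|\le1$ gives
$$\int_{\mathbb S}|P_\phi(g_K)|\,du\le C\|\phi\|_{\rm Lip}\qquad(K\subset RB).\tag{3.4}$$

Call $\phi\in\mathrm{Val}^\infty$ *strongly monotone* if $\phi(\{0\})\ge0$ and $P_\phi(u)\in\Gamma(u^\perp)$ for all $u$. Integrating (3.3) along $(1-t)K+tL$ shows that such a $\phi$ is monotone. The generators (3.1) are homogeneous, so the homogeneous components of $\phi$ are again strongly monotone.

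### 3.2. Two lemmas

The first lemma upgrades (3.4) from one value of the symbol to its whole norm.

**Lemma 3.1.** *If $\phi\in\mathrm{Val}^\infty$, $K\in\mathcal K^n_+$ and $K\subset RB$, then*
$$\int_{\mathbb S}\|P_\phi\|_{g_K}\det g_K\,du\le C\|\phi\|_{\rm Lip}.$$

*Proof.* Write $g=g_K$, and write $v^2$ for $v\otimes v$. Fix $v_1,\dots,v_N\in\mathbb R^{n-1}$ such that the $v_j^2$ span the symmetric matrices and $\sum v_j^2\le I/4$. Let $\mathbb E$ denote the average over $\theta\in[0,2\pi]^N$. A polynomial vanishing on an open set is zero, so $\mathbb E|P(I-\sum\cos\theta_j\,v_j^2)|$ is a norm on $E(\mathbb R^{n-1})$. It is therefore at least $2c\|P\|_I$.

Given $u_0\in\mathbb S$, identify $u_0^\perp$ with $\mathbb R^{n-1}$. Choose smooth functions $\ell_j$ on $\mathbb S$ with $\nabla\ell_j(u_0)=g(u_0)^{1/2}v_j$. By (3.2) and continuity, for all $u$ near $u_0$ and all $P\in E(u^\perp)$,
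$$\sum(\nabla\ell_j)^2\le g/2,\qquad\mathbb E\Big|P\Big(g-\sum\cos\theta_j\,(\nabla\ell_j)^2\Big)\Big|\ge c\|P\|_g\det g.\tag{3.5}$$

Cover $\mathbb S$ by finitely many such neighbourhoods $U_\alpha$, with functions $\ell_{\alpha j}$. Take disjoint compact sets $F_\alpha\subset U_\alpha$. Take cutoffs $0\le\eta_\alpha\le1$ with disjoint supports in $U_\alpha$ and with $\eta_\alpha=1$ on $F_\alpha$. Put
$$f=\lambda^{-2}\sum_{\alpha,j}\eta_\alpha\cos(\lambda\ell_{\alpha j}+\theta_j).$$
Uniformly in $\theta$,
$$D^2f=-\sum_{\alpha,j}\eta_\alpha\cos(\lambda\ell_{\alpha j}+\theta_j)(\nabla\ell_{\alpha j})^2+O(1/\lambda).$$
So for large $\lambda$ the function $h_K+f$ is the support function of a body in $\mathcal K^n_+$ contained in $(R+1)B$.

Apply (3.4) to this body, average over $\theta$, and let $\lambda\to\infty$. By (3.5),
$$c\int_{\bigcup F_\alpha}\|P_\phi\|_g\det g\,du\le C\|\phi\|_{\rm Lip}.$$
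The complement of $\bigcup F_\alpha$ can be given arbitrarily small measure, which proves the lemma. ∎

**Lemma 3.2.** *There is $R_n$ with the following property. Let*
$$\mathcal F=\{K\in\mathcal K^n_+:K\subset R_nB,\ g_K\ge I\}.$$
*For every smooth probability density $\rho$ on $\mathbb S$ there is $K\in\mathcal F$ with $\det g_K\ge\rho$.*

*Proof.* By (P4), solve $\det g_L=1+\rho(u)+\rho(-u)$ with $L=-L$. The surface area of $L$ is $|\mathbb S|+2$, so $\operatorname{vol}L\le C$ by the isoperimetric inequality. For $x\in L$,
$$c|x|=\int|\langle x,u\rangle|\,du\le\int h_L\det g_L\,du=n\operatorname{vol}L\le C.$$
Take $K=L+B$. ∎

### 3.3. The domination theorem

**Proposition 3.3.** *Let $\phi\in\mathrm{Val}^\infty$ with $\|\phi\|_{\rm Lip}\le1$. There is a convex combination $\Phi$ of valuations $\mu_K$, $K\in\mathcal F$, such that $C\Phi\pm\phi$ are strongly monotone.*

*Proof.* For $K\in\mathcal F$ let $w_K(u)=\|P_\phi(u)\|_{g_K(u)}$. This is a continuous function on $\mathbb S$. By Lemma 3.1, $\int w_K\det g_K\,du\le C_0$ with $C_0=C_0(n)$.

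We claim that for every Borel probability measure $\nu$ on $\mathbb S$ there is $K\in\mathcal F$ with $\int w_K\,d\nu\le C_0+1$.

Put $\phi_\vartheta=\phi(\vartheta\,\cdot)$ for $\vartheta\in SO(n)$. Choose a neighbourhood $\mathcal O$ of the identity on which $\sup_u\|P_{\phi_\vartheta}(u)-P_\phi(u)\|_I\le1$. Average the rotated measures $\vartheta_*\nu$ against a smooth probability density supported in $\mathcal O$. The result has a smooth density $\rho$. Let $K$ be the body that Lemma 3.2 assigns to $\rho$.

Then $\int w_K\rho\,du\le C_0$, so $\int w_K(\vartheta u)\,d\nu(u)\le C_0$ for some $\vartheta\in\mathcal O$. With $K'=\vartheta^{-1}K\in\mathcal F$ we have
$$w_K(\vartheta u)=\|P_{\phi_\vartheta}(u)\|_{g_{K'}(u)}\ge w_{K'}(u)-1,$$
because $g_{K'}\ge I$. This proves the claim.

By Jensen's inequality, every $\nu$ therefore admits $K\in\mathcal F$ with $\int(1+w_K)^{-1}d\nu\ge(C_0+2)^{-1}$. Put $C_1=C_0+3$. The convex hull of the functions $(1+w_K)^{-1}$ must meet the open convex set $\{F\in C(\mathbb S):F>1/C_1\}$. Otherwise Hahn–Banach would give a probability measure $\nu$ with $\int(1+w_K)^{-1}d\nu\le1/C_1$ for all $K$.

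So there is a convex combination with $F=\sum t_i(1+w_{K_i})^{-1}>1/C_1$ everywhere. Put $\Phi=\sum t_i\mu_{K_i}$. By the definition of $w_K$, we have $e_{g_{K_i}}\pm(1+w_{K_i})^{-1}P_\phi\in\Gamma$ at each point. Summing gives $P_\Phi\pm FP_\phi\in\Gamma$, and convexity gives $P_\Phi\pm P_\phi/C_1\in\Gamma$.

Finally, $\Phi(\{0\})\ge\operatorname{vol}B$ and $|\phi(\{0\})|\le1$. So $C=\max\{C_1,1/\operatorname{vol}B\}$ works. ∎

*Proof of Theorem B.* Clearly (3) implies (2), and (2) implies (1) by (2.1).

Assume (1), and apply Proposition 3.3 to $\phi^\varepsilon$. By (2.2) we obtain positive measures $m_\varepsilon$ of bounded mass on the compact set $\{A\subset R_nB\}$. The valuations $\int\mu_A\,dm_\varepsilon\pm\phi^\varepsilon$ and all their homogeneous components are monotone. A weak limit of the $m_\varepsilon$ along a sequence $\varepsilon\to0$ gives (3), and also the last assertion. ∎

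## 4. Proof of Theorem A

**Lemma 4.1.** *If $\phi$ and $\psi$ are strongly monotone on $\mathbb R^n$, then $\phi\boxtimes\psi$ is monotone on $\mathbb R^{2n}$.*

*Proof.* Write $\phi=\sum a_i\mu_{A_i}$ and $\psi=\sum b_j\mu_{A'_j}$. The first variation of $\phi\boxtimes\psi$ at $K\in\mathcal K^{2n}_+$ is the signed measure
$$\Sigma=\sum a_ib_j\,S_{2n-1}(K+A_i\times A_j',\cdot),$$
where $S_{2n-1}$ is the surface area measure. It suffices to show that $\Sigma\ge0$.

First consider a unit vector $w=(\alpha u,\beta v)$ with $\alpha,\beta>0$ and $u,v\in\mathbb S$. All the support functions are smooth near $w$, and $w^\perp=u^\perp\oplus v^\perp\oplus\mathbb R$. The density of $\Sigma$ at $w$ is $\sum a_ib_j\,q(g_{A_i}(u),g_{A_j'}(v))$, where
$$q(Y,Y')=\det\big(g_K(w)+\alpha^{-1}Y\oplus\beta^{-1}Y'\oplus0\big).$$

For fixed $Y'\ge0$, the Schur complement formula gives $q(Y,Y')=\kappa\,e_Y(X)$, with a number $\kappa$ and a symmetric $X$ independent of $Y$. The same holds with the roles of $Y$ and $Y'$ exchanged. Hence $(e_Y,e_{Y'})\mapsto q(Y,Y')$ extends to a well-defined bilinear form on $E(u^\perp)\times E(v^\perp)$.

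On a pair of generators (3.1), this form is a positive multiple of a coefficient of the polynomial $q(\sum s_iY_i,\sum t_jY_j')$. Such a coefficient is a positive multiple of a mixed discriminant of positive semidefinite forms, so it is nonnegative. The density of $\Sigma$ is the value of the form at $(P_\phi(u),P_\psi(v))$. It is therefore nonnegative.

It remains to treat $\{0\}\times\mathbb S$; the set $\mathbb S\times\{0\}$ is symmetric. Let $\pi$ be the projection onto the second factor. The face of $K+A\times A'$ with normal $(0,v)$ is a translate of $A\times\{0\}$. It lies over the boundary point of $\pi K+A'$ with normal $v$. By Fubini's theorem, the surface area measure restricted to $\{0\}\times\mathbb S$ is $\operatorname{vol}(A)\,S_{n-1}(\pi K+A',\cdot)$. So $\Sigma$ restricts to $\phi(\{0\})\,P_\psi(g_{\pi K})\,dv\ge0$. ∎

**Extending the exterior product.** By Proposition 3.3, a smooth $\phi$ is a difference $\phi_+-\phi_-$ of strongly monotone valuations with $\phi_\pm(B)\le C\|\phi\|_{\rm Lip}$. We also have $(\phi\boxtimes\psi)(K\times L)=\phi(K)\psi(L)$. Lemma 4.1 and (2.1) now give
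$$\|\phi\boxtimes\psi\|_{\rm Lip}\le C\|\phi\|_{\rm Lip}\|\psi\|_{\rm Lip}\tag{4.1}$$
for smooth $\phi,\psi$. By (P3), $\phi^\varepsilon\boxtimes\psi^\varepsilon$ is an average of images of $\phi\boxtimes\psi$ under linear maps within $\varepsilon$ of the identity. Hence
$$\|\phi\boxtimes\psi-\phi^\varepsilon\boxtimes\psi^\varepsilon\|\le C\varepsilon\|\phi\|_{\rm Lip}\|\psi\|_{\rm Lip}.\tag{4.2}$$

Let $\phi,\psi\in\mathrm{Lip}$. Take smooth $\phi_j\to\phi$ and $\psi_j\to\psi$ boundedly, which is possible by (2.2). For fixed $\varepsilon$, (P3) gives $\phi_j^\varepsilon\boxtimes\psi_j^\varepsilon\to\phi^\varepsilon\boxtimes\psi^\varepsilon$. By (4.2), the sequence $\phi_j\boxtimes\psi_j$ is then Cauchy in $\mathrm{Val}$, with limit $\lim_{\varepsilon\to0}\phi^\varepsilon\boxtimes\psi^\varepsilon$. We define $\phi\boxtimes\psi$ to be this limit.

Inequalities (4.1) and (4.2) pass to the limit. The same argument now applies to arbitrary boundedly convergent sequences in $\mathrm{Lip}$. So $\boxtimes$ preserves bounded convergence.

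**Product and convolution.** Let $\Delta K=\{(x,x):x\in K\}$ and $Q=\{(x,-x):x\in[0,1]^n\}$. Define
$$(\phi\cdot\psi)(K)=(\phi\boxtimes\psi)(\Delta K),$$
$$(\phi*\psi)(K)=\frac1{n!}\sum_{j=0}^n(-1)^{n-j}\binom nj(\phi\boxtimes\psi)(K\times\{0\}+jQ).$$
The shear $(x,y)\mapsto(x+y,y)$ shows that $\operatorname{vol}_{2n}((K+A)\times A'+tQ)$ is a polynomial of degree at most $n$ in $t$, whose coefficient of $t^n$ is $\operatorname{vol}_n(K+A+A')$. By (P2), these formulas therefore give the Alesker product and the Bernig–Fu convolution on $\mathrm{Val}^\infty$.

The norm bound and the continuity are inherited from $\boxtimes$. Uniqueness, the algebraic identities, the grading and the formula $\mu_A*\phi=\phi(\cdot+A)$ follow from the smooth case by bounded approximation. Elements of $\mathcal M$ are bounded limits of finite combinations of mixed volumes, so our convolution agrees with that of [DX] on their algebra.

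**The Fourier transform.** The map $\mathbb F$ extends weakly continuously to generalized valuations, which contain $\mathrm{Val}$ [AF]. It intertwines the action of $\gamma$ with that of $\gamma^{-T}$, up to a determinant factor [A2]. So if $\mathbb F\phi\in\mathrm{Lip}$, then $\mathbb F(\phi^\varepsilon)\to\mathbb F\phi$ boundedly. Letting $\varepsilon\to0$ in Alesker's identity $\mathbb F(\phi^\varepsilon\cdot\psi^\varepsilon)=\mathbb F(\phi^\varepsilon)*\mathbb F(\psi^\varepsilon)$ completes the proof. ∎

## 5. Proof of Theorem D

For large $\lambda$ put $t=\lambda^{-2}$, and define on $\mathbb S$
$$f_1=t\cos\lambda u_1,\qquad f_2=t\cos\lambda u_2,\qquad f_3=t\cos\lambda u_1\cos\lambda u_2.$$
Then $|f_i|\le t$ and $|D^2f_i|\le C$. So each $f_i$ is a difference of support functions of uniformly bounded bodies in $\mathcal K^n_+$. We extend mixed volumes multilinearly to such differences.

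The smooth valuations $\phi_i=V(\,\cdot\,[n-1],f_i)$ satisfy $\|\phi_i\|\le Ct$ and $\|\phi_i\|_{\rm Lip}\le C$. Since $\omega$ is concave and increasing, $\|\phi_i\|_\omega\le C_\omega\,t/\omega(t)$.

By [BFu], $\phi_1*\phi_2=c\,V(\,\cdot\,[n-2],f_1,f_2)$. There is $s_0\in(0,\frac12)$, independent of $\lambda$, such that $\frac12+sf_3$ is the support function of a body $K_s\subset B$ for $|s|\le s_0$. The polynomial $p(s)=(\phi_1*\phi_2)(K_s)$ satisfies
$$p'(0)=c\int f_3\,D(D^2f_1,D^2f_2,I[n-3])\,du=ct\Big(\int w\cos^2\lambda u_1\cos^2\lambda u_2\,du+O(1/\lambda)\Big).$$
Here $w=D((\nabla u_1)^2,(\nabla u_2)^2,I[n-3])$ is positive almost everywhere. By the Riemann–Lebesgue lemma, the last integral tends to $\frac14\int w>0$.

Since $\deg p\le n$, the oscillation of $p$ on $[-s_0,s_0]$ is at least $ct$. On the other hand, $d(K_s,K_{s'})\le t$. So $\|\phi_1*\phi_2\|_\omega\ge ct/\omega(t)$, and
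$$\frac{\|\phi_1*\phi_2\|_\omega}{\|\phi_1\|_\omega\|\phi_2\|_\omega}\ge c_\omega\frac{\omega(t)}t\longrightarrow\infty.\qquad∎$$

## 6. Proof of Theorem C

In an affine chart of $S^3$, mixed volumes of degree two correspond to cofactor matrices of Hessians of convex functions. Monotone valuations arise from more general positive divergence-free matrix fields. We construct test fields that stay bounded on the former and are arbitrarily large on the latter. Each step of the construction gains an amount of order $\theta$ and loses only a proportion of order $\theta^2$.

### 6.1. Monge–Ampère measures

In §§6.1–6.3, $B$ is the unit ball of $\mathbb R^3$ and $\Omega$ is its interior. The letter $u$ denotes a convex function on $\mathbb R^3$, and $D^2$ is the ordinary Hessian. For symmetric matrices put $X\cdot Y=\frac13\operatorname{tr}XY$. Let $\mathcal U$ be the set of convex $1$-Lipschitz functions with $u(0)=0$. It is compact under locally uniform convergence.

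The Monge–Ampère measure $E\mapsto|\partial u(E)|$ is weakly continuous in $u$, and it polarizes to positive measures $\mathrm{MA}(u_1,u_2,u_3)$. Define a matrix-valued measure $A_u$ by requiring $\mathrm{MA}(v,u,u)=D^2v\cdot A_u$ for smooth convex $v$. For smooth $u$ it equals $\operatorname{cof}D^2u\,dx$. It is positive semidefinite, divergence-free and weakly continuous in $u$. We need two further facts.

**(M1)** *If all subgradients of $u_i$ lie in the convex body $K_i$, then $\mathrm{MA}(u_1,u_2,u_3)(\mathbb R^3)\le V(K_1,K_2,K_3)$.*

To see this, replace $u_i$ by $\max(u_i,h_{K_i}-N)$. For large $N$ this changes nothing on a given ball. Now $\sum t_iu_i$ differs from the support function of $\sum t_iK_i$ by a bounded function. Its total Monge–Ampère mass is therefore $|\sum t_iK_i|$, and it remains to compare coefficients.

**(M2)** *Let $F\subset\Omega$ be compact and $\varepsilon>0$. There is a positive semidefinite field $\beta\in C_c(\Omega)$ with $\det\beta\ge1$ on $F$ and*
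$$\int\beta\cdot dA_u<\int_\Omega(\det D^2u)^{2/3}dx+\varepsilon,$$
*where $D^2u$ is the Alexandrov Hessian.*

To see this, write $A_u=P\nu$ with $\nu=\operatorname{tr}A_u$. Blowing up at points of twice differentiability, and using weak continuity, shows that the absolutely continuous part of $A_u$ is $\operatorname{cof}D^2u\,dx$. De Philippis and Rindler [DR, Theorem 1.1] proved that the polar of a divergence-free matrix-valued measure is a singular matrix almost everywhere with respect to the singular part. Hence
$$\int_\Omega(\det P)^{1/3}d\nu=\int_\Omega(\det D^2u)^{2/3}dx.$$
Now $(\det P)^{1/3}=\inf\{b\cdot P:b>0,\ \det b=1\}$. Choose a nearly optimal measurable field with finitely many values. Approximate it in $L^1(\nu|_\Omega)$ by a continuous field taking values in their convex hull, where $\det\ge1$. Then cut off outside $F$.

### 6.2. Lamination

For a bounded open set $U$, let $\mathcal Z(U)$ be the linear span of the fields $\operatorname{cof}D^2f$ with $f\in C_c^\infty(U)$. Its elements have integral zero. For every constant symmetric $X$ it contains $\operatorname{cof}(X+D^2f)-\operatorname{cof}X$. Indeed, $X=D^2q$ near $\operatorname{supp}f$ for some $q\in C_c^\infty(U)$.

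We use the standard lamination construction.

**(L)** *Let $\xi\ne0$, $t_-<0<t_+$ and $\varepsilon>0$. There is $f\in C_c^\infty(U)$ such that $D^2f$ is everywhere within $\varepsilon$ of the segment $[t_-,t_+]\,\xi\xi^T$, and $D^2f=t_\pm\xi\xi^T$ on open sets $U_\pm$ with*
$$|U_\pm|\ge(1-\varepsilon)\frac{|t_\mp|}{t_+-t_-}|U|.$$

For this, take $f=s^2\eta(x)w(\langle x,\xi\rangle/s)$ with a cutoff $\eta$ and small $s$. Here $w$ is smooth and periodic, and $w''\in[t_-,t_+]$ equals $t_\pm$ outside short transition intervals.

**Definition.** Let $R\ge0$. A tuple $(g;b_1,\dots,b_k)$ of positive definite matrices is *$R$-good on $U$* if the following holds for every $\varepsilon>0$. There are a symmetric field $M\in C_c^\infty(U)$ and a positive semidefinite field $G\in\operatorname{cof}g+\mathcal Z(U)$ such that
$$\int M\cdot G\,dx\ge R\,|U|\det g-\varepsilon$$
and
$$\Big|\int M\cdot dA_u\Big|\le\min_j\,b_j\cdot A_u(U)+\varepsilon\qquad\text{for all }u\in\mathcal U.$$
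We call $R$ *attainable* if $(I;I)$ is $R$-good on $\Omega$. Trivially, $0$ is attainable.

**Lemma 6.1.** *Suppose $R$ is attainable and $\det b_j>\det g$ for all $j$. Then $(g;b_1,\dots,b_k)$ is $R$-good on every bounded open set.*

*Proof.* Say *good* for $R$-good on every bounded open set. Such a set can be filled, up to small measure, by finitely many disjoint balls. Placing rescaled fields in these balls shows that $(I;I)$ is good.

With $T=g^{1/2}$, pass from $M,G$ to $TM(Tx)T$ and $\det g\;T^{-1}G(Tx)T^{-1}$. This shows that $(g;g)$ is good. Hence every tuple with all $b_j\ge g$ is good.

For $\xi\ne0$ and $t>0$ define the *move*
$$\tau b=b+t\,s(b)\,\xi\xi^T,\qquad s(b)=\langle b^{-1}\xi,\xi\rangle^{-1}.$$
It preserves the matrix order and multiplies determinants by $1+t$. The family of moves is invariant under congruences.

*Step 1: if $(\tau g;\tau b_1,\dots,\tau b_k)$ is good, then so is $(g;b_1,\dots,b_k)$.*

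Apply (L) with $t_+=t$, with $t_->-1$ close to $-1$, and with a sufficiently small error. Then $b+s(b)D^2f>0$ for every $b$ in the tuple, and this field equals $\tau b$ on $U_+$. Moreover, $|U_+|\det\tau g$ is at least $|U|\det g$, up to an arbitrarily small error.

Take fields $M$ and $\operatorname{cof}(\tau g)+Z$ for the moved tuple on $U_+$. Keep $M$, and put $G=\operatorname{cof}(g+s(g)D^2f)+Z$. The lower bound for $\int M\cdot G$ follows at once. The upper bound follows because $A_u$ is positive and divergence-free:
$$\tau b_j\cdot A_u(U_+)\le\int_U(b_j+s(b_j)D^2f)\cdot dA_u=b_j\cdot A_u(U).$$

*Step 2: if $\det b>\det g$, then finitely many moves, applied to both matrices, achieve $b>g$.*

By congruence we may assume $g=I$. The set $\mathcal G$ of those $b$ for which the conclusion holds is open. Put $\gamma=(\det b)^{1/3}>1$. As $\xi$ runs over unit vectors, $s(b)$ takes all values between the extreme eigenvalues of $b$. So after a rotation we may assume that $s(b)=\gamma$ for $\xi=e_1$.

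Apply the move with $\xi=e_1$, followed by congruence with $\operatorname{diag}((1+t)^{-1/2},1,1)$. This fixes $I$. As $t\to\infty$, the image of $b$ tends to $\gamma\oplus b'$, where $b'$ is the lower right $2\times2$ block of $b$. Note that $\det b'=\det b/s(b)=\gamma^2$.

The same procedure, with a suitable $\xi\perp e_1$, takes $\gamma\oplus b'$ to matrices tending to $\gamma I\in\mathcal G$. By openness, first $\gamma\oplus b'\in\mathcal G$, and then $b\in\mathcal G$.

Moves preserve order and ratios of determinants, so Step 2 can be applied to $b_1,\dots,b_k$ in turn. The resulting tuple is good, and Step 1 finishes the proof. ∎

### 6.3. Arbitrarily large numbers are attainable

Let $L_u$ be the closed convex hull of $\partial u(\Omega)$. The next lemma is where cofactors of Hessians differ from general positive divergence-free fields.

**Lemma 6.2.** *There is an absolute constant $\kappa>0$ with the following property. Let $M_0\in C_c^\infty(\Omega)$ be symmetric and traceless, with entries bounded by $2$ and with $\sum\partial_i\partial_j(M_0)_{ij}=0$. Then for all convex $u$,*
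$$\kappa\Big|\int M_0\cdot dA_u\Big|+\int_\Omega(\det D^2u)^{2/3}dx\le V(B,L_u,L_u).$$

*Proof.* Put $L=L_u$. Replace $u$ by the supremum of its supporting affine functions at points of $\Omega$, and mollify. The mollified Hessians converge almost everywhere. By weak continuity and Fatou's lemma, it suffices to prove the inequality with right side $V(B,L,L)$ for smooth $u$ with $\nabla u\in L$ everywhere.

Write $H=D^2u$ and $\delta=(\det H)^{1/3}$, and let $\langle\cdot\rangle$ denote the average over $\Omega$. Put
$$v_1=\frac{V(B,B,L)}{|B|},\qquad\mu^2=\frac{V(B,L,L)}{|B|},\qquad v_3=\frac{|L|}{|B|}.$$
By (M1) and Minkowski's inequalities,
$$\langle I\cdot H\rangle\le v_1,\qquad\langle\delta^2\rangle\le\langle I\cdot\operatorname{cof}H\rangle\le\mu^2,\qquad\langle\delta^3\rangle\le v_3\le\mu^3,\qquad v_1v_3\le\mu^4.$$
Let $\sigma=\mu^2-\langle\delta^2\rangle\geq0$. We must prove that $|\langle M_0\cdot\operatorname{cof}H\rangle|\le C\sigma$. The left side is at most $C\mu^2$, so we may assume $\sigma<\mu^2/3$. By scaling we may assume $\mu=1$.

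Average the identity $(\delta-1)^2(\delta+\frac12)=\delta^3-\frac32\delta^2+\frac12$. This gives
$$\tfrac12\langle(\delta-1)^2\rangle\le v_3-1+\tfrac32\sigma.$$
Hence $\langle(\delta-1)^2\rangle\le3\sigma$ and $v_3\ge1-\frac32\sigma$. It follows that
$$v_1\le1/v_3\le1+3\sigma,\qquad2\langle1-\delta\rangle=\langle(\delta-1)^2\rangle+\sigma\le4\sigma.$$

Consider
$$\Psi(H)=(I\cdot\operatorname{cof}H-\delta^2)+(I\cdot H-\delta)+(\delta-1)^2=I\cdot\operatorname{cof}H+I\cdot H-3\delta+1.$$
The estimates above give $\langle\Psi\rangle\le9\sigma$.

We claim that $|\operatorname{cof}(H-I)|\le C\Psi(H)$ for all $H\ge0$. By the AM–GM inequality, the three bracketed terms of $\Psi$ are nonnegative, and $\Psi$ vanishes only at $I$. Near $I$, the last two terms are together at least $c|H-I|^2$. For large $H$, the inequality $\delta^2\le I\cdot\operatorname{cof}H$ gives $\Psi\ge\frac12(I\cdot\operatorname{cof}H+I\cdot H)-4$, which suffices. Compactness handles the remaining $H$.

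Finally,
$$\operatorname{cof}(H-I)=\operatorname{cof}H+H+(1-\operatorname{tr}H)I.$$
The hypotheses on $M_0$ therefore give $\langle M_0\cdot\operatorname{cof}H\rangle=\langle M_0\cdot\operatorname{cof}(H-I)\rangle$. This is $O(\sigma)$ by the claim. ∎

**Lemma 6.3.** *If $R$ is attainable and $0<\theta\le\frac12$, then $R'=\sqrt{1-\theta^2}\,R+\frac23\kappa\theta$ is attainable.*

*Proof.* Fix a small $\varepsilon>0$.

*Step 1: the gain.* Take $f$ and $U_\pm$ from (L), with $U=\Omega$, $\xi=e_1$ and $t_\pm=\pm1$. Put $J=e_2e_3^T+e_3e_2^T$, and define
$$M_0=(\partial_1^2f)\,J-(\partial_1\partial_2f)(e_1e_3^T+e_3e_1^T),\qquad G_0=I+\theta\big(\operatorname{cof}(J-D^2f)-\operatorname{cof}J\big).$$
The field $M_0$ satisfies the hypotheses of Lemma 6.2. Since $\operatorname{cof}(J-te_1e_1^T)-\operatorname{cof}J=tJ$, the field $G_0$ is positive definite.

On $U_\pm$ we have $M_0=\pm J$ and $G_0=I\pm\theta J$. Write $I\pm\theta J=\operatorname{cof}g_\pm$ with $g_\pm>0$; then $\det g_\pm=\sqrt{1-\theta^2}$. Also,
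$$\int M_0\cdot G_0=\tfrac23\theta|\Omega|+O(\varepsilon).$$

*Step 2: inserting the previous fields.* By Lemma 6.2 and (M2), each $u\in\mathcal U$ admits a positive semidefinite $\beta\in C_c(\Omega)$, with $\det\beta\ge1$ on $\operatorname{supp}f$, such that
$$\kappa\Big|\int M_0\cdot dA_u\Big|+\int\beta\cdot dA_u<V(B,L_u,L_u)+\varepsilon.\tag{6.1}$$
For fixed $\beta$, the left side is continuous in $u$. The right side is lower semicontinuous: if $u_i\to u$, every point of $\partial u(\Omega)$ is a limit of points of $\partial u_i(\Omega)$. By compactness of $\mathcal U$, there are fields $\beta_1,\dots,\beta_k$ such that every $u\in\mathcal U$ satisfies (6.1) with one of them.

Divide $U_\pm$, up to a null set, into finitely many small open sets $Q$. If they are small enough, then on each $Q$ we have $\beta_j\ge b_{j,Q}$ for constant positive definite matrices with $\det b_{j,Q}>\sqrt{1-\theta^2}$.

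Apply Lemma 6.1 to $(g_\pm;b_{1,Q},\dots,b_{k,Q})$ on each $Q$, with errors summing to $\varepsilon$. This gives fields $M_Q$ and $\operatorname{cof}g_\pm+Z_Q$. Put
$$M=\kappa M_0+\sum M_Q,\qquad G=G_0+\sum Z_Q\ge0.$$
Since $M_0$ is constant on $Q$, we have $\int M_0\cdot Z_Q=0$. Using (6.1), we obtain for all $u\in\mathcal U$
$$\int M\cdot G\ge R'|\Omega|-O((1+R)\varepsilon),\qquad\Big|\int M\cdot dA_u\Big|\le V(B,L_u,L_u)+2\varepsilon.\tag{6.2}$$

*Step 3: shrinking to a point.* For $0<r<1$, let $v=r|x|-r^2/2$ on $rB$ and $v=|x|^2/2$ elsewhere. Mollifying $v$ and using $\operatorname{div}A_u=0$ gives
$$I\cdot A_u(\Omega)\ge\mathrm{MA}(v,u,u)(\{0\})=r\,V(B,\partial u(0),\partial u(0)).$$
The equality is the polarization of the fact that the Monge–Ampère measure of $w$ gives $\{0\}$ the mass $|\partial w(0)|$. Letting $r\to1$ removes the factor $r$.

Put $u_\rho(x)=u(\rho x)/\rho$, which lies in $\mathcal U$ when $u$ does. For small enough $\rho$,
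$$V(B,L_{u_\rho},L_{u_\rho})\le I\cdot A_u(\Omega)+\varepsilon\qquad\text{for all }u\in\mathcal U.\tag{6.3}$$
Otherwise there are counterexamples $u_i\to u$ with $\rho_i\to0$. The sets $\partial u_i(\rho_i\Omega)$ eventually lie in any neighbourhood of $\partial u(0)$, while $\liminf I\cdot A_{u_i}(\Omega)\ge I\cdot A_u(\Omega)$. This contradicts the previous inequality.

Now let $r=1-\varepsilon$. Choose a smooth radial convex function $w$ with $D^2w=(r/\rho)I$ on $\rho\Omega$ and $w-|x|^2/2\in C_c^\infty(\Omega)$. This is possible because the radial slope at radius $\rho$ is $r<1$. Set
$$\tilde M(x)=\rho^{-1}M(x/\rho),\qquad\tilde G(x)=\operatorname{cof}D^2w(x)+(r/\rho)^2\big(G(x/\rho)-I\big).$$
Then $0\le\tilde G\in I+\mathcal Z(\Omega)$, and
$$\int\tilde M\cdot\tilde G=r^2\int M\cdot G,\qquad\int\tilde M\cdot dA_u=\int M\cdot dA_{u_\rho}.$$
Since $\varepsilon$ was arbitrary, (6.2) and (6.3) show that $R'$ is attainable. ∎

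Iterate Lemma 6.3 from $R=0$ with fixed $\theta$. The resulting attainable numbers converge to
$$\frac{2\kappa\theta/3}{1-\sqrt{1-\theta^2}}\ge\frac{2\kappa}{3\theta}.$$
So arbitrarily large numbers are attainable.

### 6.4. From matrix fields to valuations

Let $B^4$ be the unit ball of $\mathbb R^4$. For $L\in\mathcal K^4$ put $u_L(x)=h_L(x,1)$. For $\zeta\in C_c^\infty(\mathbb R^3)$ define $\hat\zeta\in C^\infty(S^3)$ by $\hat\zeta(y,t)=t\zeta(y/t)$ for $t>0$, and $\hat\zeta=0$ elsewhere. Projecting the upper boundary of a body to $\mathbb R^3$ and polarizing gives
$$4V(\hat\zeta,L_1,L_2,L_3)=\int\zeta\,d\mathrm{MA}(u_{L_1},u_{L_2},u_{L_3}).\tag{6.4}$$
This identity extends multilinearly to differences of support functions, with $\hat f$ corresponding to $f$.

For an attainable $R$, take $M$ and $G$ as in the definition, with $\varepsilon=1$. All constants below are independent of $R$. By (M1),
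$$\Big|\int M\cdot dA_u\Big|\le|\Omega|+1\qquad(u\in\mathcal U).\tag{6.5}$$

**A functional that is bounded on $\mathcal M_2$.** Write $M=\sum\zeta_iD^2q_i$ with $\zeta_i,q_i\in C_c^\infty(\mathbb R^3)$. For $\phi\in\mathrm{Val}_2(\mathbb R^4)$ put
$$\Lambda_R(\phi)=4\sum\phi(\hat\zeta_i,\hat q_i),$$
where $\phi(\cdot,\cdot)$ is the polarization given by (P1). Thus $\Lambda_R$ is a finite linear combination of point evaluations. By (6.4), the valuation
$$\psi(L)=\Lambda_R\big(V(\cdot,\cdot,L,L)\big)=4\sum V(\hat\zeta_i,\hat q_i,L,L)$$
equals $\int M\cdot dA_{u_L}$. Hence $\|\psi\|\le C$ by (6.5).

Write $[L_1,L_2]=V(B^4,B^4,L_1,L_2)$. We claim that
$$|\psi(L_1,L_2)|\le C\,[L_1,L_2].\tag{6.6}$$
By continuity it suffices to treat bodies with interior points.

Let $L$ have diameter $\ell$, attained in a direction $e$, and let $s$ be the diameter of its projection to $e^\perp$. Then $L$ contains a triangle of area at least $\ell s/4$, so $[L,L]\ge c\,\ell s$. Cut $L$ by hyperplanes orthogonal to $e$ into at most $2\ell/s$ pieces of diameter at most $2s$. The valuation property and homogeneity give
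$$|\psi(L)|\le C(\ell/s)s^2\le C[L,L].$$

For two bodies, rescale so that $[L_1,L_1]=[L_2,L_2]$. By the Alexandrov–Fenchel inequality, this common value is at most $[L_1,L_2]$. Now (6.6) follows from $2\psi(L_1,L_2)=\psi(L_1+L_2)-\psi(L_1)-\psi(L_2)$.

Integrating (6.6) gives
$$\sup_R|\Lambda_R(\phi)|<\infty\qquad\text{for every }\phi\in\mathcal M_2.\tag{6.7}$$

**A monotone valuation on which the functional is large.** Write $G-I=\sum c_i\operatorname{cof}D^2f_i$ with $f_i\in C_c^\infty(\Omega)$. Fix $a>0$ with $a\operatorname{cof}D^2u_{B^4}\ge I$ on $\Omega$. Define
$$\phi_R(K)=a\,V(K,K,B^4,B^4)+\sum c_i\,V(K,K,\hat f_i,\hat f_i).$$

Consider the first variation of $\phi_R$ at $K\in\mathcal K^4_+$. On the part of $S^3$ corresponding to $\Omega$, (6.4) shows that its density is a positive multiple of
$$D^2u_K\cdot\big(a\operatorname{cof}D^2u_{B^4}+G-I\big)\ge0.$$
Elsewhere only the first term of $\phi_R$ contributes. So $\phi_R$ is monotone.

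Since $G\ge0$ and $\int_\Omega G=|\Omega|I$, we have $\int_\Omega|G-I|\le C$. Hence
$$\phi_R(B^4)=a|B^4|+\tfrac14\int_\Omega u_{B^4}\,D^2u_{B^4}\cdot(G-I)\,dx\le C.$$
By (2.1), $\|\phi_R\|_{\rm Lip}\le C$. On the other hand,
$$\Lambda_R(\phi_R)=a\psi(B^4)+\int M\cdot G-\int M\cdot I\ge R|\Omega|-C.$$
Here we used (6.5) for a function $u\in\mathcal U$ equal to $|x|^2/2$ on $\Omega$.

**Conclusion for $n=4$.** The functionals $\Lambda_R$ have unbounded norms on the Banach space $\mathrm{Lip}\cap\mathrm{Val}_2$. By (6.7) and the uniform boundedness principle, this space is not contained in $\mathcal M_2$. By Theorem B, some monotone $\phi\in\mathrm{Val}_2(\mathbb R^4)$ lies outside $\mathcal M_2$.

**Conclusion for $n>4$.** With this $\phi$, and with $\phi(\emptyset)=0$, put
$$\tilde\phi(K)=\int_{\mathbb R^{n-4}}\phi\big((K-y)\cap\mathbb R^4\big)\,dy.$$
This is a monotone translation-invariant valuation of degree $n-2$. It is continuous by (P1).

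Let $W$ be the unit cube of $\mathbb R^{n-4}$, and let $\pi$ be the projection onto $\mathbb R^4$. For $K\subset\mathbb R^4$,
$$\tilde\phi(K+tW)=t^{n-4}\phi(K),\qquad\binom n4V(K[2],W[n-4],L_1,L_2)=V_{\mathbb R^4}(K,K,\pi L_1,\pi L_2).$$
If $\tilde\phi$ belonged to $\mathcal M_{n-2}$, comparing coefficients of $t^{n-4}$ would give $\phi\in\mathcal M_2(\mathbb R^4)$. This is a contradiction. ∎
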